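\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\LTL}{\textsf{LTL}}

\title{Positional Properties Are Star-Free: A Proof with One Game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Newman and Plummer proved that linear-time temporal logic can express every $\omega$-regular property that is positional over state-labelled or edge-labelled arenas. We give a short proof of their theorem. It obtains aperiodicity of the syntactic semigroup from a single game, in which Player~2 names a number and Player~1 tries to repeat it. The proof uses neither residuals nor any structure theory of positional languages. We also answer a question of theirs by showing that the theorem fails for non-uniform positionality over one-player arenas.
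\end{abstract}

\section{Introduction}

In \emph{reactive synthesis}, a system and its environment are modelled as two players who move a token around a labelled graph forever. A specification is a set of infinite label sequences, and a correct controller is a winning strategy for the system. The specification is \emph{positional} if, whenever the system can win, it can do so by looking only at the current state. Such specifications yield controllers without memory, so one would like to know which logic is needed to write them down.

Newman and Plummer \cite{NP} showed that linear-time temporal logic (\LTL) suffices for all $\omega$-regular positional properties. Their theorem covers labels on edges and also labels on states, where more properties are positional. By a classical result, an $\omega$-regular language lies in \LTL\ exactly when it does not count repetitions of a word modulo any integer greater than one. The task is therefore to show that positionality rules out such counting.

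We do this by a variant of matching pennies. Player~2 chooses a number $i$, Player~1 replies with a number $j$, and a block of $m$ repetitions in a winning word is replaced by a block of $m+i-j$. With memory, Player~1 wins by copying. Without memory her reply is fixed in advance, and Player~2 can then steer the count into any residue class. For a positional property, all residue classes must therefore be winning as soon as one is.

\paragraph{Related Work.}
The only earlier proof we know is that of \cite[Theorems~5 and~26]{NP}. It treats repetitions in the prefix of a word and in its period by different methods. For the prefix, it imports from Casares and Ohlmann \cite[Lemma~4.1]{CO} that the residuals of a positional language are totally ordered. It deduces that membership switches at most once as the exponent grows, and counts residuals to bound the switching point \cite[Lemma~3]{NP}. For the period, a game shows that membership eventually stops switching, and a further argument bounds the last switch uniformly \cite[Lemma~4]{NP}. Both parts are then adapted to state labels, which needs a modified statement about residuals \cite[Proposition~22]{NP}.

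Our game descends from the one in \cite[Lemma~4]{NP}, where Player~1 already tops up a power of a word chosen by Player~2. There the choices are tailored to two consecutive switching points. We instead let them range over a whole period of the word in the syntactic semigroup, and we observe that this game works in the prefix just as well as in the period. The residuals, the analysis of switching points, and both arguments bounding them then become unnecessary. The game is state-labelled from the outset, so nothing has to be adapted.

The principle that positionality exchanges the quantifiers in ``for every move there is a reply'' is older. Colcombet and Niwi\'nski \cite{CN} used it for prefix-independent objectives that are positional for both players, and Berthon and Le Roux \cite{BL} give a state-labelled version. The edge-labelled positional $\omega$-regular languages have been characterised by automata \cite{CO,Idir} and by closure conditions \cite{CI,NP}. We use none of these results.

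\paragraph{Contributions \& Organisation.}
Section~\ref{sec:prelim} gives the definitions and states the one result we import, the classical algebraic description of \LTL. That result does not involve games, and the proof in \cite{NP} rests on it too. In Sections~\ref{sec:main} and~\ref{sec:oneplayer}, we:
\begin{itemize}
\item Reprove that $\omega$-regular positional languages are expressible in \LTL, for state labels (Theorem~\ref{thm:main}) and for edge labels (Corollary~\ref{cor:edge}).
\item Exhibit an $\omega$-regular language that is non-uniformly positional over one-player arenas and is not expressible in \LTL\ (Proposition~\ref{prop:oneplayer}). The main proof does not depend on this example.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\paragraph{Words.}
Throughout, $\Sigma$ is a finite alphabet. The sets of finite, non-empty finite, and infinite words are $\Sigma^*$, $\Sigma^+$, and $\Sigma^\omega$. A \emph{property}, or \emph{language}, is a set $L\subseteq\Sigma^\omega$. It is \emph{$\omega$-regular} if some finite B\"uchi automaton accepts it.

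\paragraph{Arenas.}
An \emph{arena} is a finite directed graph in which every state has an outgoing edge and is controlled by either Player~1 or Player~2. It is \emph{state-labelled} if each state carries a letter of $\Sigma$, and \emph{edge-labelled} if each edge does.

As a shorthand, we allow a state to carry a non-empty word. Such a state stands for a chain of states with the same owner, one for each letter. Incoming edges enter the first state of the chain and outgoing edges leave the last, so the chain introduces no new choices.

\paragraph{Games \& Strategies.}
A \emph{play} is an infinite path in an arena, and its \emph{trace} is the sequence of labels along it. A \emph{strategy} for Player~1 selects the next edge after each finite path that ends in one of her states. It is \emph{positional} if the selection depends only on that state. Given an objective $L$, a strategy \emph{wins from} a state $s$ if every play from $s$ that follows it has its trace in $L$.

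\paragraph{Positionality.}
A property $L$ is \emph{state-labelled positional} if, in every state-labelled arena with objective $L$ and for every state $s$, Player~1 has a positional strategy winning from $s$ whenever she has any strategy winning from $s$. \emph{Edge-labelled positional} is defined in the same way. One may also ask for a single positional strategy that serves several initial states, as in \cite{NP}, or admit infinite arenas. Either requirement implies ours, so Theorem~\ref{thm:main} and Corollary~\ref{cor:edge} hold under those definitions too.

\paragraph{Algebraic Language Theory.}
A \emph{context} is a map $C\colon\Sigma^+\to\Sigma^\omega$ of one of the two forms
\[
\text{(I)}\quad C[z]=uzvw^\omega,
\qquad\qquad
\text{(II)}\quad C[z]=u(zv)^\omega,
\]
where $u,v\in\Sigma^*$ and $w\in\Sigma^+$. Form (II) includes the maps $z\mapsto u(v_1zv_2)^\omega$, because this word equals $uv_1(zv_2v_1)^\omega$. Arnold's \emph{syntactic congruence} of $L$ is the relation on $\Sigma^+$ given by
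\[
y\approx z \quad\text{iff}\quad \bigl(C[y]\in L\Leftrightarrow C[z]\in L\bigr)\text{ for every context }C.
\]

\paragraph{Linear-time Temporal Logic.}
Formulae of \LTL\ are built from the letters of $\Sigma$ with the Boolean connectives and the operators $X$ (next) and $U$ (until), and have their usual meaning on infinite words. The following theorem is classical. Its first assertion is due to Arnold \cite{Arnold}, who also shows that $\approx$ is the coarsest congruence recognising $L$. For the equivalence, see \cite{Perrin} and \cite[Theorem~1.1]{DG}.

\begin{theorem}\label{thm:classical}
Let $L\subseteq\Sigma^\omega$ be $\omega$-regular. Then $\approx$ is a congruence of finite index, and the following are equivalent:
\begin{enumerate}
\item $L$ is expressible in \LTL;
\item $L$ is star-free;
\item the semigroup $\Sigma^+/{\approx}$ is aperiodic: for each $x\in\Sigma^+$ there is $m\ge1$ with $x^m\approx x^{m+1}$.
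\end{enumerate}
\end{theorem}

\section{Positional Omega-Regular Languages}\label{sec:main}

\subsection{Expressibility in \LTL}

We first show that positionality turns one winning exponent into a run of consecutive winning exponents. This step does not need $\omega$-regularity.

\begin{lemma}\label{lem:game}
Let $L$ be state-labelled positional, let $C$ be a context, and let $x\in\Sigma^+$, $n\ge1$, and $m\ge n+3$. If $C[x^m]\in L$, then there is $j\in\{1,\dots,n\}$ such that
\[
C[x^{m+i-j}]\in L\qquad\text{for all } i\in\{1,\dots,n\}.
\]
\end{lemma}

\begin{proof}
Let $u$, $v$, and (for form (I)) $w$ be the words defining $C$. Consider the following state-labelled arena, where $i$ and $j$ range over $\{1,\dots,n\}$.
\begin{center}
\begin{tabular}{lll}
state & label & successors\\ \hline
$s$   & $u$            & $p$\\
$p$   & $x$            & $p_1,\dots,p_n$\\
$p_i$ & $x^i$          & $q$\\
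$q$   & $x$            & $q_1,\dots,q_n$\\
$q_j$ & $x^{m-j-2}\,v$ & $t$ for form (I), and $p$ for form (II)\\
$t$ (form (I) only) & $w$ & $t$
\end{tabular}
\end{center}
Player~1 controls $q$ and Player~2 controls the other states. Play starts at $s$; if $u$ is empty, we omit $s$ and start at $p$. All labels are then non-empty, since $m-j-2\ge1$.

Call a path $p\to p_i\to q\to q_j$ a \emph{round}. It spells the word $x^{m+i-j}v$. A play has one round for form (I), and infinitely many for form (II). In both cases, if $i-j$ has the same value $d$ in every round, then the trace is $C[x^{m+d}]$.

Player~1 wins by always replying with $j=i$, since the trace is then $C[x^m]\in L$. By positionality, she also wins by always replying with one fixed $j$. For any $i$, Player~2 can choose $i$ in every round against this strategy. The resulting trace $C[x^{m+i-j}]$ therefore lies in $L$.
\end{proof}

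For an $\omega$-regular language, the classes of large powers of $x$ repeat periodically. A run as long as the period meets all of them, and this gives the theorem.

\begin{theorem}[Newman and Plummer]\label{thm:main}
Every $\omega$-regular, state-labelled positional language $L$ is star-free and expressible in \LTL.
\end{theorem}

\begin{proof}
Fix $x\in\Sigma^+$. Every element of a finite semigroup has an idempotent power, so $x^n\approx x^{2n}$ for some $n\ge1$. Hence, for $k\ge n$, the class of $x^k$ depends only on $k$ modulo $n$.

Let $m,m'\ge4n$, and let $C$ be a context with $C[x^m]\in L$. Take $j$ from Lemma~\ref{lem:game}, and choose $i\in\{1,\dots,n\}$ with $m+i-j\equiv m'\pmod n$. Both exponents are at least $n$, so $x^{m+i-j}\approx x^{m'}$. Since $C[x^{m+i-j}]\in L$, we get $C[x^{m'}]\in L$.

The roles of $m$ and $m'$ can be exchanged, so $x^m\approx x^{m'}$. In particular $x^{4n}\approx x^{4n+1}$, and Theorem~\ref{thm:classical} applies.
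\end{proof}

\subsection{Relation to Edge-Labelled Positionality}

The edge-labelled statement follows by the standard relabelling of an arena.

\begin{corollary}[Newman and Plummer]\label{cor:edge}
Every $\omega$-regular, edge-labelled positional language is star-free and expressible in \LTL.
\end{corollary}

\begin{proof}
In a state-labelled arena, move the letter of each state onto all of its outgoing edges. Plays, traces, and strategies are unchanged. So an edge-labelled positional language is also state-labelled positional, and Theorem~\ref{thm:main} applies.
\end{proof}

\section{One-Player Positional Languages}\label{sec:oneplayer}

A property is \emph{non-uniform 1P positional} if it satisfies the definition of positionality in Section~\ref{sec:prelim} on those arenas in which Player~1 controls every state. The positional strategy may depend on the initial state. The conclusion of \cite{NP} asks whether an $\omega$-regular language of this kind can fail to be star-free.

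It can, so Player~2 cannot simply be removed from the game in Lemma~\ref{lem:game}. The idea is to count a letter modulo two, and also to accept every word in which that letter occurs infinitely often. A lone player can then repeat any cycle that contains the letter, and skip any cycle that does not. The details are in Appendix~\ref{app:proofs}.

\begin{proposition}\label{prop:oneplayer}
Let $K\subseteq\{a,b\}^\omega$ consist of the words in which the number of occurrences of $a$ is even or infinite. Then $K$ is $\omega$-regular and non-uniform 1P positional for both kinds of labelling, but it is not star-free.
\end{proposition}

\section{Conclusion}

One application of positionality, in an arena where each player has a single point of choice, shows that the syntactic semigroup of a positional $\omega$-regular language is aperiodic. The same game handles prefixes and periods, and both kinds of labelling. Like the original proof, ours obtains the formula from the general translation of aperiodic semigroups into \LTL. We leave open whether positional languages admit a more economical translation.

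\appendix
\section{Omitted Proofs}\label{app:proofs}

\begin{proof}[Proof of Proposition~\ref{prop:oneplayer}]
We have $K=(b^*ab^*a)^*b^\omega\cup(b^*a)^\omega$, so $K$ is $\omega$-regular. The context $z\mapsto zb^\omega$ separates $a^m$ from $a^{m+1}$ for every $m\ge1$. By Theorem~\ref{thm:classical}, $K$ is not star-free.

By the relabelling in Corollary~\ref{cor:edge}, it suffices to prove positionality for edge labels. Take an edge-labelled arena controlled entirely by Player~1, and a play $\varsigma$ from a state $s$ whose trace lies in $K$. By a \emph{cycle} we mean any non-empty closed path.

Suppose first that some cycle reachable from $s$ contains an edge labelled $a$. This edge and a shortest path from its target back to its source form a simple cycle $Z$. Player~1 follows a shortest path from $s$ to $Z$, and then goes round $Z$ forever. This strategy is positional and produces infinitely many $a$'s, so it wins from $s$.

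Otherwise, every cycle reachable from $s$ carries only the letter $b$. Call a state \emph{recurrent} if $\varsigma$ visits it infinitely often. Define a positional strategy $\sigma$ as follows. At a recurrent state, it selects an outgoing edge that $\varsigma$ takes infinitely often. At any other state visited by $\varsigma$, it selects the edge that $\varsigma$ takes at its last visit. Elsewhere it is arbitrary.

While the play of $\sigma$ from $s$ passes through non-recurrent states, the times of their last visits in $\varsigma$ strictly increase. So this play reaches a first recurrent state $r$. The path it takes to $r$ is obtained by deleting cycles from a prefix of $\varsigma$ that ends in $r$, and so contains as many $a$'s as that prefix. The rest of $\varsigma$ is a concatenation of cycles at $r$, and contains no $a$. From $r$ onwards, $\sigma$ stays among recurrent states and uses only edges that $\varsigma$ takes infinitely often. These edges lie on cycles, so none is labelled $a$. The two traces thus contain the same number of $a$'s, and $\sigma$ wins from $s$.
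\end{proof}

\end{document}
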